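\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\LKer}{LKer}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ad}{ad}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\FF{\mathbb{F}}
\newcommand\OO{\mathcal{O}}
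\newcommand\Sym{\mathfrak{S}}
\newcommand\mm{\mathfrak{m}}
\newcommand\rr{\mathfrak{r}}
\newcommand\sss{\mathbf{s}}
\newcommand\ppp{\mathbf{p}}

\begin{document}

\title{Rank and torsion of critical groups for Hopf algebra modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grinberg, Huang and Reiner attached a critical group to each module over a
finite-dimensional Hopf algebra, and found its order when it is finite.
We remove the finiteness hypothesis, determining the rank and the order of the
torsion subgroup for every module. The group is found up to isomorphism for
the regular representation of every Hopf quotient. For a group algebra in any
characteristic, the order is made explicit by Clifford theory, and the group is
found up to isomorphism away from an explicit set of primes. Finally, over every
algebraically closed field, we construct a Hopf algebra having no Sylow
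subalgebra, so that the structural interpretation suggested for the
constant in their formulas fails in general.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The cokernel of the Laplacian matrix of a graph can be measured whether or not
the graph is connected. Its rank is the number of components, and the order of
its torsion subgroup is the product of the nonzero eigenvalues, divided by the
sizes of the components. In representation theory there is an analogous
cokernel, giving the \emph{critical group}. It was introduced for faithful
complex representations of finite groups by Benkart, Klivans and Reiner
\cite{BKR}, its order was found by Gaetz \cite{Gaetz}, and it was
extended to modules over Hopf algebras by Grinberg, Huang and Reiner \cite{GHR}.

To recall their results, let $A$ be a Hopf algebra of dimension $d$ over an
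algebraically closed field $\FF$, with simple modules $S_1,\ldots,S_{\ell+1}$
and projective covers $P_1,\ldots,P_{\ell+1}$. Put
$\gamma:=\gcd_i(\dim P_i)$. For an $A$-module $V$ of dimension $n$, let $L_V$ be
right multiplication by $n-[V]$ on the Grothendieck ring
$G_0(A)\cong\ZZ^{\ell+1}$. The critical group $K(V)$ satisfies
$\coker L_V\cong\ZZ\oplus K(V)$. It is finite exactly when $V$ is
\emph{tensor-rich}, meaning that each $S_i$ is a composition factor of a tensor
power of $V$. Under this hypothesis, \cite[Thm.~1.2]{GHR} gives
\begin{equation}\label{GHR-formula}
\#K(V)=\frac{\gamma}{d}\,|\lambda_1\cdots\lambda_\ell|,
\end{equation}
where the $\lambda_i$ are the nonzero eigenvalues of $L_V$.

This is the analogue of the connected case. Later papers have studied
restriction maps between critical groups \cite{AG}, the eigenvectors of $L_V$
\cite{BBKNZ}, and the integer $d/\gamma$ \cite{Etingof}. As far as we know, none
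of them treats infinite $K(V)$, where even the rank was left as a question
\cite[Question~6.9(ii)]{GHR}. Our aim is to handle all modules.

Section~\ref{coset-section} supplies the analogue of connected components.
Say that $i$ and $j$ lie in the same \emph{$V$-coset} if $S_i$ is a composition
factor of $S_j\otimes V^{\otimes k}$ for some $k\geq0$. This turns out to be an
equivalence relation. For a coset $c$, put
\[
\sigma_c:=\gcd_{i\in c}(\dim S_i),\qquad
\gamma_c:=\gcd_{i\in c}(\dim P_i),\qquad
d_c:=\sum_{i\in c}\dim S_i\cdot\dim P_i,\qquad
\nu_c:=\frac{d_c}{\sigma_c\gamma_c}.
\]
Write $T(V)$ for the torsion subgroup of $K(V)$. The next two theorems are
proved in Section~\ref{main-section}.

\begin{theorem}\label{main-theorem}
Let $V$ be any $A$-module, and let $r$ be the number of $V$-cosets. Then
$\det(xI-L_V)=x^r\prod_{i=1}^{\ell+1-r}(x-\lambda_i)$ with all $\lambda_i\neq0$,
and
\[
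K(V)\cong\ZZ^{r-1}\oplus T(V),\qquad
\#T(V)=\lambda_1\cdots\lambda_{\ell+1-r}\prod_c\frac{\sigma_c\gamma_c}{d_c}.
\]
\end{theorem}

The case $r=1$ is \eqref{GHR-formula}. In the following statement, the case
$B=A$ is the description of $K(A)$ in \cite[Thm.~1.1]{GHR}.

\begin{theorem}\label{quotient-theorem}
Let $B$ be a Hopf quotient of $A$, of dimension $b$, regarded as an $A$-module.
If there are $r$ different $B$-cosets, then each $\nu_c$ divides $b$, and
\[
K(B)\cong\ZZ^{r-1}\oplus\bigoplus_{c:\ \#c\geq2}
\Bigl(\ZZ/\tfrac{b}{\nu_c}\ZZ\ \oplus\ (\ZZ/b\ZZ)^{\#c-2}\Bigr).
\]
\end{theorem}

Section~\ref{kernel-section} identifies the free part of $K(V)$ in terms of
Burciu's \emph{left kernel} \cite{Burciu}, which is the subalgebra
\[
\LKer_V:=\Bigl\{a\in A:\ \sum a_1\otimes a_2v=a\otimes v
\text{ for all }v\in V\Bigr\}.
\]

\begin{theorem}\label{kernel-theorem}
For any $A$-module $V$, restriction of modules gives an exact sequence
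\[
0\longrightarrow T(V)\longrightarrow\coker L_V\longrightarrow G_0(\LKer_V).
\]
Thus $r$ is the rank of the restriction map, and $K(V)$ is finite if and only if
$\LKer_V$ is a local algebra.
\end{theorem}

For pointed Hopf algebras in characteristic zero we also obtain a character test
for finiteness (Corollary~\ref{pointed-corollary}), which answers
\cite[Question~6.9(i)]{GHR} for this class.

Section~\ref{group-section} evaluates everything for a group algebra $A=\FF G$
in characteristic $p\geq0$. Write $m_{p'}$ for the part of an integer $m$
prime to $p$, with $m_{p'}=m$ if $p=0$, and write $\chi_V$ for the Brauer character
of $V$. Let $N$ be the kernel of the action of $G$ on $V$. For a simple
$\FF N$-module $\theta$, let $G_\theta$ be its stabilizer in $G$, and let
$\iota_\theta$ be the gcd of the multiplicities of $\theta$ in the restrictions
of the simple $\FF G$-modules.

\begin{theorem}\label{group-theorem}
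Let $V$ be any $\FF G$-module. Then $r$ is the number of $p$-regular conjugacy
classes of $G$ inside $N$. Let $g$ run through representatives of the remaining
$p$-regular classes.
\begin{enumerate}
\item[(i)] With $\theta$ running through representatives of the $G$-orbits of
simple $\FF N$-modules,
\[
\#T(V)=\prod_\theta\frac{\iota_\theta^{\,2}}{[G_\theta:N]_{p'}}\ \cdot\
\prod_{g\notin N}\bigl(n-\chi_V(g)\bigr).
\]
\item[(ii)] Let $\zeta\in\CC$ be a root of unity of order $(\#G)_{p'}$, and let
$\OO$ be the localization of $\ZZ[\zeta]$ at a maximal ideal not containing
$[G:N]_{p'}$. Then
\[
T(V)\otimes_\ZZ\OO\cong\bigoplus_{g\notin N}\OO/\bigl(n-\chi_V(g)\bigr).
\]
\end{enumerate}
\end{theorem}

Part (i) extends \cite[Thm.~3(i)]{Gaetz} and \cite[Cor.~1.3]{GHR}. Part (ii)
determines the Sylow $q$-subgroup of $T(V)$ for every prime
$q\nmid[G:N]_{p'}$, including $q=p$; for abelian Cayley graphs, compare Ducey
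and Jalil \cite{DJ}. At the other primes the spectrum of $L_V$ does not determine
the group, as Example~\ref{cospectral-example} shows.

Lastly we turn to the constant $\gamma$. For a group algebra it is the order of a
Sylow $p$-subgroup. Following \cite[Remark~5.10]{GHR}, call a subalgebra
$U\subset A$ a \emph{Sylow subalgebra} if its augmentation ideal is nil, $A$ is a
free left $U$-module, and $\dim U=\gamma$. Such a subalgebra is exhibited in all
the examples of \cite{GHR}, and \cite[Question~5.11]{GHR} asks when one exists.
Section~\ref{sylow-section} shows that there is no general existence theorem in
any characteristic.

\begin{theorem}\label{sylow-theorem}
Over every algebraically closed field, there is a finite-dimensional Hopf algebra
with no Sylow subalgebra. In characteristic $p>0$ one can take a restricted
enveloping algebra of dimension $p^9$. In characteristic different from $2$ one
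can take a pointed Hopf algebra of dimension $2^{37}$.
\end{theorem}

\subsection{Notations and standing assumptions}
The field $\FF$ is algebraically closed, $A$ is a finite-dimensional Hopf algebra
over $\FF$, and modules are finite-dimensional left modules unless stated
otherwise. Both the counit and the trivial module are written $\epsilon$. The
column vectors $\sss,\ppp\in\ZZ^{\ell+1}$ have entries $s_i=\dim S_i$ and
$p_i=\dim P_i$. The \emph{McKay matrix} $M_V$ has entries
$(M_V)_{i,j}=[S_j\otimes V:S_i]$, so that $L_V=nI-M_V$. An integer vector or
matrix is \emph{primitive} if its entries have gcd $1$. We write $\gamma(B)$ for
the constant $\gamma$ of another Hopf algebra $B$.

Numbered references to \cite{GHR} follow its corrected version of June 2026. We
use these facts from \cite[Props.~3.1 and 3.8, Lemma~2.8, Cor.~2.17]{GHR}:
\begin{gather}
\sss^TM_V=n\,\sss^T,\qquad M_V\,\ppp=n\,\ppp,\label{nullvectors}\\
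V\otimes A\cong A^{\oplus n}\cong A\otimes V,\qquad
[A]=\textstyle\sum_ip_i[S_i]\ \text{ in }G_0(A).\label{regular-facts}
\end{gather}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cosets of simple modules}\label{coset-section}

For semisimple Hopf algebras, cosets were studied by Perron--Frobenius methods in
Burciu \cite{BurciuCosets}. Without semisimplicity, the two positive eigenvectors
in \eqref{nullvectors} suffice. The following sharpens \cite[Lemma~6.4]{GHR}.

\begin{proposition}\label{coset-prop}
The $V$-cosets partition $\{1,\ldots,\ell+1\}$, and $L_V$ is block diagonal with
respect to this partition. The block $L_c$ of a coset $c$ has nullity one. Its
left and right integer nullspaces are spanned by the primitive vectors
\[
\sss_c:=\tfrac1{\sigma_c}(s_i)_{i\in c}\qquad\text{and}\qquad
\ppp_c:=\tfrac1{\gamma_c}(p_i)_{i\in c},
\]
which satisfy $\sss_c^T\ppp_c=\nu_c$. Every nonzero eigenvalue of $L_V$ has
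positive real part.
\end{proposition}

\begin{proof}
Put $M=M_V$, and write $j\to i$ if $(M^k)_{i,j}>0$ for some $k\geq0$. This
relation is reflexive and transitive. Call a set $c$ \emph{closed} if
$M_{i,j}=0$ whenever $j\in c$ and $i\notin c$. For closed $c$,
\eqref{nullvectors} gives
\[
\sum_{i\in c}\sum_{j}s_iM_{i,j}p_j
=n\sum_{i\in c}s_ip_i
=\sum_{j\in c}\sum_is_iM_{i,j}p_j
=\sum_{i,j\in c}s_iM_{i,j}p_j .
\]
All $s_i,p_j$ are positive, so $M_{i,j}=0$ for $i\in c$ and $j\notin c$. Thus
the complement of a closed set is closed.

Suppose $j\to i$. The set $\{k:i\to k\}$ is closed and contains $i$. Its
complement is closed and misses $i$, so it misses $j$. Hence $i\to j$. So $\to$
is an equivalence relation, and $M$ is block diagonal with irreducible blocks.
By \eqref{nullvectors}, the block of $c$ has the positive eigenvectors $\sss_c$
and $\ppp_c$ with eigenvalue $n$. By the Perron--Frobenius theorem, $n$ is its
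spectral radius and is a simple eigenvalue. All assertions follow.
\end{proof}

Let $c_0$ denote the coset of the trivial module. It indexes the composition
factors of the tensor powers of $V$. Since tensor products are exact, $i$ and $j$
lie in the same coset if and only if $[S_j\otimes S_k:S_i]>0$ for some
$k\in c_0$. Thus \emph{all the cosets depend only on $c_0$}.

\begin{proposition}\label{projector-prop}
Let $B$ be a Hopf quotient of $A$ of dimension $b$, and let $c$ be a $B$-coset.
The block of $M_B$ indexed by $c$ is $\frac{b}{\nu_c}\,\ppp_c\sss_c^T$.
Moreover, $\nu_c$ divides $\nu_{c_0}$, and $\nu_{c_0}=b/\gamma(B)$.
\end{proposition}

\begin{proof}
Applying \eqref{regular-facts} to $B$ shows that $M_B/b$ is idempotent. By
Proposition~\ref{coset-prop}, its block at $c$ has a one-dimensional fixed space,
and fixes $\ppp_c$ on one side and $\sss_c^T$ on the other. So this block is
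$\ppp_c\sss_c^T/\nu_c$.

Again by \eqref{regular-facts} for $B$, the class $[B]/\gamma(B)$ is a primitive
element of $G_0(A)$. Hence $M_B/\gamma(B)$ is an integer matrix. Since
$\ppp_c\sss_c^T$ is primitive, $\nu_c$ divides $b/\gamma(B)$. The column of
$M_B/\gamma(B)$ indexed by $\epsilon$ is the primitive vector $[B]/\gamma(B)$,
and it also equals $\frac{b}{\gamma(B)\nu_{c_0}}\ppp_{c_0}$. This gives
$\nu_{c_0}=b/\gamma(B)$.
\end{proof}

This applies to every module $V$, as follows. By \cite[Thm.~6.10]{GHR}, the ideal
$J_V:=\bigcap_{k\geq0}\Ann_A(V^{\otimes k})$ is the largest Hopf ideal
annihilating $V$, and $V$ is tensor-rich over
\[
B_V:=A/J_V .
\]
So $c_0$ indexes the simple $B_V$-modules, and the $V$-cosets are the
$B_V$-cosets. We can now answer \cite[Question~6.9(ii)]{GHR}.

\begin{corollary}
The nullity of $L_V$ depends only on the set $c_0$ of simple modules occurring in
the tensor powers of $V$. It equals
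\[
r=\frac{\sum_{j\in c_0}p_j\tr(M_{S_j})}{\sum_{j\in c_0}p_js_j}.
\]
\end{corollary}

\begin{proof}
Put $B=B_V$. By Propositions~\ref{coset-prop} and \ref{projector-prop}, the
nullity is $r=\tr(M_B/b)$, and the column of $M_B/b$ indexed by $\epsilon$ gives
$[B]/b=d_{c_0}^{-1}\sum_{j\in c_0}p_j[S_j]$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorem~\ref{main-theorem} and Theorem~\ref{quotient-theorem}}
\label{main-section}

Both theorems come from one exact sequence. Counting elements in it recovers
Lorenzini's formula \cite[Prop.~2.1]{Lorenzini}, on which \eqref{GHR-formula}
rests.

\begin{lemma}\label{lattice-lemma}
Let $L$ be an $m\times m$ integer matrix of nullity one, with primitive left and
right nullvectors $\mathbf{u}$ and $\mathbf{v}$ such that
$\nu:=\mathbf{u}^T\mathbf{v}>0$. Let $\widetilde L$ be the endomorphism induced by
$L$ on $\Lambda:=\ZZ^m/\ZZ\mathbf{v}\cong\ZZ^{m-1}$. Then the torsion subgroup of
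$\coker L$ is $T=\mathbf{u}^\perp/\im L$, and there is an exact sequence
\[
0\longrightarrow T\longrightarrow\Lambda/\widetilde L\Lambda
\longrightarrow\ZZ/\nu\ZZ\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
The lattice $\mathbf{u}^\perp=\{x\in\ZZ^m:\mathbf{u}^Tx=0\}$ contains $\im L$ with
finite index, and $\ZZ^m/\mathbf{u}^\perp\cong\ZZ$ via $x\mapsto\mathbf{u}^Tx$.
This identifies $T$. Since $\nu\neq0$, the projection $\ZZ^m\to\Lambda$ is
injective on $\mathbf{u}^\perp$. It carries $\im L$ onto $\widetilde L\Lambda$,
and the quotient of $\Lambda$ by the image of $\mathbf{u}^\perp$ is
$\ZZ^m/(\mathbf{u}^\perp+\ZZ\mathbf{v})\cong\ZZ/\nu\ZZ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-theorem}]
By Proposition~\ref{coset-prop}, the cokernel of $L_V$ is the direct sum of the
groups $\coker L_c\cong\ZZ\oplus T_c$, with each $T_c$ finite. Hence
$K(V)\cong\ZZ^{r-1}\oplus T(V)$, where $T(V)=\bigoplus_cT_c$.

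Apply Lemma~\ref{lattice-lemma} to $L_c$, with $\mathbf{u}=\sss_c$ and
$\mathbf{v}=\ppp_c$. It shows that $\widetilde L_c$ has finite cokernel, of order
\[
|\det\widetilde L_c|=\nu_c\cdot\#T_c .
\]
The characteristic polynomial of $L_c$ is $x$ times that of $\widetilde L_c$.
Thus $0$ is a simple root of it, and $\det\widetilde L_c$ is the product of the
other roots. This product is positive, since those roots have positive real parts
and the nonreal ones occur in conjugate pairs. Now multiply over all cosets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quotient-theorem}]
Proposition~\ref{projector-prop} shows that $\nu_c$ divides $b$, and that
$L_c=bI-\frac b{\nu_c}\ppp_c\sss_c^T$. Therefore $\widetilde L_c$ is
multiplication by $b$ on $\Lambda\cong\ZZ^{\#c-1}$. If $\#c=1$, then $T_c=0$.

Otherwise, Lemma~\ref{lattice-lemma} gives $T_c\cong\Lambda'/b\Lambda$ for a
sublattice $\Lambda'$ with $\Lambda/\Lambda'\cong\ZZ/\nu_c\ZZ$. By the theory of
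elementary divisors, $\Lambda$ has a basis in which
$\Lambda'=\nu_c\ZZ\oplus\ZZ^{\#c-2}$. Hence
$T_c\cong\nu_c\ZZ/b\ZZ\oplus(\ZZ/b\ZZ)^{\#c-2}$.
\end{proof}

\begin{remark}
The block $L_{c_0}$ is the matrix attached to $V$ as a $B_V$-module. So passing
to the quotient over which $V$ is tensor-rich recovers only the summand
$T_{c_0}$. The other cosets contribute torsion as well; see
Example~\ref{S4-example}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{kernel-theorem}}\label{kernel-section}

Put $B=B_V$ and $E=\LKer_V$, and let $\pi:A\to B$ be the quotient map. Then $A$
is a right $B$-comodule algebra. By \cite[\S2.3]{Burciu}, its algebra of
coinvariants $\{a:\sum a_1\otimes\pi(a_2)=a\otimes1\}$ is $E$.

We use a theorem of Kreimer and Takeuchi (\cite{KT}; see
\cite[Thm.~8.3.1]{Montgomery}). For a comodule algebra over a finite-dimensional
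Hopf algebra, it says that if the Galois map is surjective, then that map is
bijective and the algebra is a projective right module over its coinvariants.
Here the Galois map may be taken in the form
\[
A\otimes_EA\longrightarrow A\otimes B,\qquad
a\otimes a'\longmapsto\sum a_1a'\otimes\pi(a_2).
\]
It is surjective: if $\alpha$ is the antipode, it sends
$\sum a_2\otimes\alpha^{-1}(a_1)a'$ to $a'\otimes\pi(a)$. So induction from $E$
to $A$ is exact. Tensoring the Galois map on the right with an $A$-module $W$
gives an isomorphism of $A$-modules
\begin{equation}\label{ind-res}
A\otimes_EW\cong W\otimes B,
\end{equation}
a form of which also appears in \cite{Burciu}.

\begin{proof}[Proof of Theorem~\ref{kernel-theorem}]
Let $\Res:G_0(A)\to G_0(E)$ be restriction, and put
$\Sigma:=\bigoplus_c\sss_c^\perp\subset G_0(A)$. By Lemma~\ref{lattice-lemma},
$T(V)=\Sigma/\im L_V$. So we must show that $\ker(\Res)=\Sigma$.

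By the definition of $E$, an element $a\in E$ sends $w\otimes v\in W\otimes V$ to
$aw\otimes v$. Hence $\Res[W\otimes V]=n\Res[W]$, and $\Res$ kills $\im L_V$.
Since $G_0(E)$ is torsion-free, it kills $\Sigma$. Conversely, \eqref{ind-res}
says that $\Ind\circ\Res=M_B$, and $\ker M_B=\Sigma$ by
Proposition~\ref{projector-prop}. This proves exactness, and shows that $\Res$
has rank $r$.

If $E$ is local, then $G_0(E)\cong\ZZ$, so $r=1$. If $r=1$, then $\Res[A]$ is a
multiple of $\Res[\epsilon]$. Every simple $E$-module is a composition factor of
$E\subset A$, so $\epsilon$ is the only one, and $E$ is local.
\end{proof}

The next result is an analogue of Brauer's criterion for group algebras
\cite[Thm.~7.3]{GHR}. Its proof uses the idempotent given by the normalized
regular character, which is studied in \cite{KMS}.

\begin{corollary}\label{pointed-corollary}
Let $A$ be pointed, and let $\FF$ have characteristic zero. Then $K(V)$ is finite
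if and only if $\tr(g|_V)\neq n$ for every grouplike element $g\neq1$.
\end{corollary}

\begin{proof}
Taking characters embeds the algebra $G_0(A)\otimes_\ZZ\FF$ in $A^*$. By
\eqref{regular-facts}, $e_A=[A]/d$ and $e_B=[B]/b$ are idempotents with
$e_Ae_B=e_Be_A=e_A$. So $f=e_B-e_A$ is idempotent. By
Proposition~\ref{projector-prop}, right multiplication by $f$ on
$G_0(A)\otimes_\ZZ\FF$ has rank $r-1$. Thus $K(V)$ is finite if and only if
$f=0$.

Since $A$ is pointed, the functionals vanishing on all grouplike elements form
the radical of $A^*$, which contains no nonzero idempotent. So $f=0$ if and only
if $f(g)=0$ for all grouplike $g$. By the Nichols--Zoeller theorem \cite{NZ}, $B$
is free over the group algebra of $\langle\pi(g)\rangle$. Hence $e_B(g)$ is $1$
if $\pi(g)=1$, and $0$ otherwise. Likewise $e_A(g)$ is $1$ if $g=1$, and $0$
otherwise. Finally, $\pi(g)=1$ if and only if $g$ acts trivially on $V$. As $g$
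has finite order, this is equivalent to $\tr(g|_V)=n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{group-theorem}}\label{group-section}

Let $A=\FF G$. Then $\LKer_V=\FF N$, and $B_V=\FF[G/N]$ by
\cite[Thm.~6.10(i)]{GHR}. The eigenvalues of $L_V$ are the numbers
$n-\chi_V(g)$, one for each $p$-regular class, and $\chi_V(g)=n$ exactly when
$g\in N$ \cite[Props.~3.4 and 7.1]{GHR}. This gives the stated value of $r$. To
find the constants $\nu_c$, we need a lemma on twisted group algebras.

\begin{lemma}\label{twisted-lemma}
Let $\FF^\beta H$ be a twisted group algebra of a finite group $H$. Let $\iota$
be the gcd of the dimensions of its simple modules, and let $\kappa$ be the gcd
of the dimensions of its projective right modules. Then
$\kappa=\iota\cdot\#H/(\#H)_{p'}$.
\end{lemma}

\begin{proof}
Note that $\iota$ is also the gcd of the dimensions of all right modules. Fix a
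prime $q$ and a Sylow $q$-subgroup $Q\subset H$. Restriction and induction
between $\FF^\beta H$ and $\FF^\beta Q$ preserve projectivity, and they preserve
the $q$-parts of dimensions. So the $q$-parts of $\iota$ and $\kappa$ do not
change when $H$ is replaced by $Q$.

If $q\neq p$, then $\FF^\beta Q$ is semisimple, and the two $q$-parts agree. If
$q=p$, then $\beta$ is a coboundary on $Q$, so $\FF^\beta Q\cong\FF Q$ is local.
The two $q$-parts are then $1$ and $\#Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{group-theorem}(i)]
The proof of Theorem~\ref{kernel-theorem} shows that $S_i$ and $S_j$ lie in the
same coset if and only if their restrictions are proportional in $G_0(\FF N)$.
By Clifford's theorem, the cosets therefore correspond to the $G$-orbits of
simple $\FF N$-modules. Let $c$ correspond to the orbit of $\theta$, and put
$H=G_\theta/N$. By Theorem~\ref{main-theorem}, it suffices to prove
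\begin{equation}\label{group-nu}
\nu_c=(\#H)_{p'}/\iota_\theta^{\,2}.
\end{equation}

We recall the Clifford correspondence \cite[\S11]{CR}. The module $\theta$
extends to a projective representation $\widetilde\theta$ of $G_\theta$ whose
cocycle is inflated from $H$. Let $\beta$ be the inverse cocycle on $H$. The
exact functor
\[
\Phi(W):=\Ind_{G_\theta}^G(\widetilde\theta\otimes W)
\]
gives a bijection from the simple $\FF^\beta H$-modules $W_i$ to the simple
$\FF G$-modules in $c$, and $\theta$ has multiplicity $\dim W_i$ in
$\Phi(W_i)$. In particular, $\iota_\theta$ is the number $\iota$ of
Lemma~\ref{twisted-lemma}.

Put $B=\FF[G/N]$, of dimension $b$. The projection formula gives
$\Phi(W)\otimes B\cong\Phi(W\otimes B|_H)$. The module $B|_H$ is free of rank
$b/\#H$, and $W\otimes\FF H\cong(\FF^\beta H)^{\oplus\dim W}$. So the block of
$M_B/b$ at $c$ has $(i,j)$ entry
\[
\frac{1}{\#H}\,[\FF^\beta H:W_i]\cdot\dim W_j .
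\]
Here $[\FF^\beta H:W_i]=\dim(e_i\,\FF^\beta H)$ for a primitive idempotent $e_i$
belonging to $W_i$, and these numbers have gcd $\kappa$. The block is therefore
$\iota\kappa/\#H$ times a primitive matrix. Comparing with
Proposition~\ref{projector-prop} gives $\nu_c=\#H/(\iota\kappa)$, and
\eqref{group-nu} follows from Lemma~\ref{twisted-lemma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{group-theorem}(ii)]
Let $\delta\in\ZZ[\zeta]$ be the determinant of the Brauer character table of
$G/N$. We claim that $\delta$ is a unit in $\OO$.

Galois automorphisms permute the columns of the table, so $\delta^2\in\ZZ$. The
orthogonality relations \cite[\S10.2]{Webb} show that $\delta$ divides a product
of centralizer orders. Hence every prime factor of $\delta^2$ divides $[G:N]$.
If $p>0$, the identification of roots of unity that defines Brauer characters
gives a ring map $\ZZ[\zeta]\to\FF$. It sends the table to the table of traces of
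$p$-regular elements on simple modules. This table is nonsingular, because the
trace functions of the simple modules are linearly independent, and an element
has the same trace as its $p$-regular part. So $p\nmid\delta^2$, proving the
claim.

It follows that $G_0(\FF[G/N])\otimes_\ZZ\OO$ is a product of copies of the ring
$\OO$. Its idempotents split the module $G_0(\FF G)\otimes_\ZZ\OO$ into free
$\OO$-summands, and $n-[V]$ acts on each summand by a scalar. Thus $L_V$ is
diagonalizable over $\OO$. The diagonal entries are its eigenvalues
$n-\chi_V(g)$, and the assertion follows.
\end{proof}

\begin{example}\label{S4-example}
Let $G=\Sym_4$, let $N$ be the normal Klein four-group, and let $V=\FF[G/N]$, so
that $n=6$. For $p\neq2$ there are two orbits of simple $\FF N$-modules. They
have $[G_\theta:N]=6$ and $2$, and both have $\iota_\theta=1$. The second coset
consists of the two simple modules of dimension $3$.
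Theorems~\ref{quotient-theorem} and \ref{group-theorem}(i) give:
\[
\begin{array}{|c|c|c|c|c|}\hline
p&\text{coset sizes}&\nu_c&K(V)&\#T(V)\\\hline
0\text{ or }\geq5&3,\ 2&6,\ 2&\ZZ\oplus\ZZ/6\ZZ\oplus\ZZ/3\ZZ&6^3/(6\cdot2)=18\\\hline
3&2,\ 2&2,\ 2&\ZZ\oplus\ZZ/3\ZZ\oplus\ZZ/3\ZZ&6^2/(2\cdot2)=9\\\hline
\end{array}
\]
\end{example}

\begin{example}\label{cospectral-example}
The restriction on primes in Theorem~\ref{group-theorem}(ii) cannot be dropped.
Take $A=\CC\Sym_3$, with sign module $S$ and two-dimensional simple module $W$,
and put
\[
V=\epsilon\oplus W^{\oplus6},\qquad V'=S^{\oplus5}\oplus W^{\oplus4}.
\]
Their characters are $(13,1,-5)$ and $(13,-5,1)$. So both modules are faithful,
both $L_V$ and $L_{V'}$ have spectrum $\{0,12,18\}$, and both critical groups
have order $36$. Since $L_V=6L_W$, one has $K(V)\cong(\ZZ/6\ZZ)^2$. The matrix
$L_{V'}$ has the coprime entries $-5$ and $-4$, so $K(V')\cong\ZZ/36\ZZ$. The two
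groups differ at both primes dividing $\#\Sym_3$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{sylow-theorem}}\label{sylow-section}

In both constructions, a Sylow subalgebra would have to contain several algebras
coming from different blocks of $A$, and it is too small to contain them all.
Throughout, $U$ is a hypothetical Sylow subalgebra and $\mm$ is its augmentation
ideal. Thus $U$ is local with maximal ideal $\mm$, and every projective
$A$-module is free over $U$.

\begin{lemma}\label{embedding-lemma}
Let $e\in A$ be an idempotent with $\dim Ae=\gamma$. Then $Ae\cong U$ as left
$U$-modules. This isomorphism determines an embedding of algebras
$eAe\hookrightarrow U$, under which it is also an isomorphism of right
$eAe$-modules.
\end{lemma}

\begin{proof}
The $U$-module $Ae$ is free of dimension $\dim U$, so it has rank one. The right
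action of $eAe$ on $Ae$ is faithful and commutes with $U$, and every endomorphism
of the left $U$-module $U$ is a right multiplication.
\end{proof}

\subsection{Positive characteristic}
Let $\FF$ have characteristic $p>0$. Let $\mathfrak g$ be the Lie algebra with
basis
\[
x_1,\ x_1',\ x_1'',\ x_2,\ x_2',\ x_3,\ t_1,\ t_2,\ t_3,
\]
in which all basis elements other than $x_1,x_2,x_3$ are central, and
\[
[x_1,x_2]=t_3,\qquad[x_2,x_3]=t_1,\qquad[x_3,x_1]=t_2 .
\]
Since $(\ad x)^2=0$ for all $x$, Jacobson's criterion gives a $p$-operation with
\[
x_1\mapsto x_1'\mapsto x_1''\mapsto0,\qquad x_2\mapsto x_2'\mapsto0,\qquad
x_3\mapsto0,\qquad t_i\mapsto t_i .
\]
Put $A=\mathfrak u(\mathfrak g)$, of dimension $p^9$. The $t_i$ are central and
satisfy $t_i^p=t_i$, so $A=\prod_{\tau\in\FF_p^3}A_\tau$, where $t_i=\tau_i$ in
$A_\tau$. Each $A_\tau$ has a basis of monomials $x_1^ix_2^jx_3^k$ with
$i<p^3$, $j<p^2$, $k<p$. The factor $A_0$ is commutative and local, of dimension
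$p^6$.

\begin{lemma}\label{restricted-gamma}
For $\tau\neq0$, the algebra $A_\tau$ has a unique indecomposable projective
module, and its dimension is $p^5$. Hence $\gamma=p^5$.
\end{lemma}

\begin{proof}
On a simple $A_\tau$-module, the central nilpotent elements $x_i^p$ act as zero,
and the central element $\tau_1x_1+\tau_2x_2+\tau_3x_3$ acts as a scalar. Suppose
$\tau_3\neq0$; the other cases are the same. The module is then simple over
\[
\FF\langle x_1,x_2\rangle/(x_1^p,\ x_2^p,\ [x_1,x_2]-\tau_3),
\]
which is the algebra of $p\times p$ matrices. The scalar is determined by the
requirement that $x_3$ act nilpotently. So $A_\tau$ has just one simple module,
of dimension $p$, and $A_\tau$ is a direct sum of $p$ copies of its projective
cover.
\end{proof}

\begin{proposition}
This Hopf algebra $A$ has no Sylow subalgebra.
\end{proposition}

\begin{proof}
The projective module $A_0$ is free over $U$, so $U$ embeds in the algebra $A_0$.
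Thus $U$ is commutative.

If $\tau$ is the $i$-th standard basis vector, then $x_i$ is central in $A_\tau$.
Together with $x_1^p$ and $x_2^p$, it generates a central subalgebra $R_i$ of
dimension $p^4$, over which $A_\tau$ is free. Explicitly,
\begin{align*}
R_1&\cong\FF[a_1,b_1]/(a_1^{p^3},\,b_1^{p}),
   &&(a_1,b_1)=(x_1,\,x_2^p),\\
R_2&\cong\FF[a_2,b_2]/(a_2^{p^2},\,b_2^{p^2}),
   &&(a_2,b_2)=(x_1^p,\,x_2),\\
R_3&\cong\FF[a_3,b_3,c_3]/(a_3^{p^2},\,b_3^{p},\,c_3^{p}),
   &&(a_3,b_3,c_3)=(x_1^p,\,x_2^p,\,x_3).
\end{align*}
For a primitive idempotent $e\in A_\tau$, the summand $Ae$ is free over the local
algebra $R_i$, of rank $p$. By Lemmas~\ref{embedding-lemma} and
\ref{restricted-gamma}, we may regard each $R_i$ as a subalgebra of $U$ over which
$U$ is free of rank $p$.

Let $\mathfrak a$ be the ideal of $U$ generated by the $p$-th powers of the
elements of $\mm$, and put $k=\dim U/\mathfrak a$. We claim that $k\geq p^3$.
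This is a case of an inequality of Kunz \cite{Kunz} for flat extensions, and we
include the argument. Write $R^{(p)}$ for the subalgebra of $p$-th powers in a
commutative algebra $R$. By Nakayama's lemma, $U$ is generated by $k$ elements as
a $U^{(p)}$-module. Also $U^{(p)}$ is generated as an $R_3^{(p)}$-module by the
$p$-th powers of an $R_3$-basis of $U$. So $U$ is generated by $pk$ elements over
$R_3^{(p)}=\FF[a_3^p]$. Therefore
\[
pk\ \geq\ \dim U/a_3^pU\ =\ p\cdot\dim R_3/a_3^pR_3\ =\ p^4,
\]
proving the claim.

The ideal $(a_2^p,b_2^p)U$ lies in $\mathfrak a$ and has codimension
$p\cdot p^2$ in $U$. By the claim, it equals $\mathfrak a$. Both of its
generators have vanishing $p$-th power, so $\mathfrak a^{2p-1}=0$. But
$a_1^p\in\mathfrak a$, and $(a_1^p)^{2p-1}\neq0$ because $2p-1<p^2$. This is a
contradiction.
\end{proof}

\subsection{Characteristic different from two}
Now assume $2\neq0$ in $\FF$. Let $H=(\ZZ/2\ZZ)^3$, let $\chi_1,\chi_2,\chi_3$ be
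a basis of its character group, and put $\chi_4=\chi_1\chi_2\chi_3$. Any three of
these four characters are independent. Let $u\in H$ be the element with
$\chi_i(u)=-1$ for $i=1,2,3,4$. Let $C=(\ZZ/4\ZZ)^2$, with generators $t,t'$. Put
$G=H\times C$, and extend each $\chi_i$ trivially on $C$.

Introduce $30$ generators $v$, each with a character $\chi_v$ and an element
$g_v\in G$:
\[
\begin{array}{|c||c|c|c|c|c|c|}\hline
v&z_1&z_2&z_3&z_4&x_1,\ldots,x_{13}&y_1,\ldots,y_{13}\\\hline
\chi_v&\chi_1&\chi_2&\chi_3&\chi_4&\chi_1&\chi_3\\\hline
g_v&ut&ut&ut'&utt'&u&u\\\hline
\end{array}
\]
Let $A$ be generated by $\FF G$ and these elements, subject to
\[
gv=\chi_v(g)\,vg\quad(g\in G),\qquad vw=-wv\quad(v\neq w),\qquad v^2=1-g_v^2 .
\]
This is the skew group ring of $H$ over a Clifford algebra with coefficients in
$\FF C$. So it has a basis $\{v_I\,g\}$, where $g\in G$ and $v_I$ is the ordered
product of a subset $I$ of the generators. Its dimension is $2^{37}$.

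Declare $G$ to be grouplike, and put
\[
\Delta(v)=v\otimes1+g_v\otimes v,\qquad\epsilon(v)=0,\qquad
\alpha(v)=-g_v^{-1}v .
\]
Each $g_v$ anticommutes with all $30$ generators, from which one checks that
these maps respect the relations. The resulting pointed Hopf algebra is a lifting
of a quantum linear space, in the sense of Andruskiewitsch and Schneider
\cite{AS}.

For a character $\lambda$ of $G$, let $e_\lambda\in\FF G$ be the corresponding
idempotent. Then $Ae_\lambda$ has basis $\{v_Ie_\lambda\}$, and
$e_\lambda Ae_\lambda$ is spanned by those basis elements with
$\prod_{v\in I}\chi_v=1$. On $Ae_\lambda$, each $v^2$ acts as a scalar. The
generators for which this scalar is nonzero are as follows:
\begin{equation}\label{invertible-table}
\begin{array}{|c||c|c|c|c|}\hline
(\lambda(t^2),\lambda(t'^2))&(1,1)&(-1,-1)&(-1,1)&(1,-1)\\\hline
\text{invertible generators}&\text{none}&z_1,z_2,z_3&z_1,z_2,z_4&z_3,z_4\\\hline
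\end{array}
\end{equation}

\begin{lemma}
Every $Ae_\lambda$ is indecomposable. Hence $\gamma=2^{30}$.
\end{lemma}

\begin{proof}
In $e_\lambda Ae_\lambda$, the basis elements involving a noninvertible generator
span a nilpotent ideal. By \eqref{invertible-table}, the invertible generators
have independent characters, so $e_\lambda$ is the only other basis element.
Thus $e_\lambda Ae_\lambda$ is local. Since $A=\bigoplus_\lambda Ae_\lambda$,
every indecomposable projective has dimension $2^{30}$.
\end{proof}

\begin{lemma}\label{size-lemma}
A Sylow subalgebra of $A$ would have $\dim\mm/\mm^2=30$ and $\mm^{31}=0$.
\end{lemma}

\begin{proof}
The quotient $\bar A=A/(t-1,\,t'-1)$ is the skew group ring of $H$ over an
exterior algebra on $30$ generators. These generate its radical $\rr$, and
$\bar A/\rr=\FF H$ has no nonzero nilpotent elements. So $\mm$ maps into $\rr$.

Let $\lambda$ be trivial on $C$, and put $P=Ae_\lambda=\bar Ae_\lambda$. By
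Lemma~\ref{embedding-lemma}, $P\cong U$. The subspaces $\mm P\subset\rr P$ both
have codimension one, so they are equal. Hence $e_\lambda$ generates $P$ over
$U$, and $\mm e_\lambda=\rr e_\lambda$.

Any $\bar A$-module $Z$ is spanned by vectors fixed by one of these $e_\lambda$,
so $\mm Z=\rr Z$. By induction, $\mm^kP=\rr^kP$ for all $k$. Therefore
$\dim\mm^k/\mm^{k+1}=\binom{30}{k}$.
\end{proof}

\begin{proposition}
This Hopf algebra $A$ has no Sylow subalgebra.
\end{proposition}

\begin{proof}
By Lemma~\ref{embedding-lemma}, every $e_\lambda Ae_\lambda$ embeds in $U$, with
nilpotent elements going into $\mm$. We use two such embeddings, together with
the rule
\[
v_Iv_J=(-1)^{\#(I\cap J)}v_Jv_I\qquad\text{when $\#I$ and $\#J$ are even.}
\]

First take $\lambda$ with $(\lambda(t^2),\lambda(t'^2))=(-1,1)$. The $26$
elements
\[
x_iz_1e_\lambda,\qquad y_iz_1z_2z_4e_\lambda\qquad(1\leq i\leq13)
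\]
lie in $e_\lambda Ae_\lambda$. They square to zero and anticommute in pairs.
Their product is nonzero, because $z_1,z_2,z_4$ are invertible. Their images
therefore span a $26$-dimensional subspace $W\subset\mm$ of anticommuting
elements, any basis of which has nonzero product.

Apply this to a basis containing a basis of $W\cap\mm^2$. Since $\mm^{31}=0$, we
get $\dim(W\cap\mm^2)\leq4$. By Lemma~\ref{size-lemma}, the subspace
$W':=W+\mm^2$ then has codimension at most $30-22=8$ in $\mm$. Moreover,
\begin{equation}\label{almost-anticommute}
ww'+w'w\in\mm^3\qquad\text{for all }w,w'\in W'.
\end{equation}

Next take $\mu$ with $(\mu(t^2),\mu(t'^2))=(-1,-1)$. Let $X,Y\subset\mm$ be
spanned by the images of the elements
\[
x_iz_1e_\mu\quad(1\leq i\leq13),\qquad\text{respectively}\qquad
y_iz_3e_\mu\quad(1\leq i\leq13),
\]
of $e_\mu Ae_\mu$. Each of $X$ and $Y$ generates an exterior algebra, but now $X$
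\emph{commutes} with $Y$. The product of all $26$ elements is again nonzero.
Hence
\[
\Pi:=(\xi_1\eta_1)(\xi_2\eta_2)\cdots(\xi_{13}\eta_{13})\neq0
\]
for any bases $(\xi_i)$ of $X$ and $(\eta_i)$ of $Y$.

Both $X\cap W'$ and $Y\cap W'$ have dimension at least $13-8=5$. So we may choose
the bases with $\xi_i,\eta_i\in W'$ for $i\leq5$. For these $i$,
\eqref{almost-anticommute} gives
$2\xi_i\eta_i=\xi_i\eta_i+\eta_i\xi_i\in\mm^3$. Thus
$\Pi\in\mm^{5\cdot3+8\cdot2}=\mm^{31}=0$, a contradiction.
\end{proof}

Every field is covered by at least one of the two constructions, so
Theorem~\ref{sylow-theorem} is proved.

\begin{remark}\label{chevalley-remark}
Left kernels do account for part of $\gamma$. Let $V$ be tensor-rich, and put
$B=B_V$. Proposition~\ref{projector-prop} gives $d/\gamma=b/\gamma(B)$. By
Skryabin's theorem \cite{Skryabin}, $A$ is free on both sides over any coideal
subalgebra, in particular over $\LKer_V$. Taking $W=\epsilon$ in \eqref{ind-res}
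shows that the rank is $b$. Hence
\[
\gamma=\gamma(B)\cdot\dim\LKer_V,
\]
and $\LKer_V$ is local by Theorem~\ref{kernel-theorem}. If $\rad A$ is a Hopf
ideal, then $V=\bigoplus_iS_i$ has $B=A/\rad A$ and $\gamma(B)=1$. So in this
case a Sylow subalgebra always exists, namely $\LKer_V$.
\end{remark}

We have not found a structural description of $\gamma$ that is valid for all $A$,
and we do not know the answer to the following basic case of
\cite[Question~5.2]{GHR}.

\begin{question}
Does $\gamma=1$ force $A$ to be semisimple?
\end{question}

It does when $\rad A$ is a Hopf ideal, by Remark~\ref{chevalley-remark}, and when
the antipode is an involution, by a theorem of Lorenz \cite{Lorenz}.

\end{document}
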